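# Optimal Gibbs approximation of matching queues and the threshold at which it fails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varma and Maguluri proved three heavy-traffic limit theorems for a controlled matching queue, each under its own regularity condition and none with a rate. We prove one non-asymptotic error bound for all monotone controls. Its constant does not depend on the control, and its order is optimal. We remove their smoothness condition, which they left as an open problem. We also determine when their prediction for non-monotone controls in the cost-driven regime is true. With $p$ bounded moments there is a further, sharp phase transition at $2\epsilon\tau H/\sigma^2\sim(p-2)\log(1/\epsilon)$, where $H$ is the critical depth of the control potential. Below it the Gibbs approximation holds. Above it, arrival laws with identical means and variances can have asymptotically singular stationary distributions.

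## 1. The model and previous results

The imbalance between customers and servers is a Markov chain on $\mathbb Z$. From state $z$ it jumps by $\xi_z=a^c(z)-a^s(z)$, where $a^c(z)$ and $a^s(z)$ are independent nonnegative integer random variables. Their means are
$$\lambda(z)=\mu^\star+\epsilon\phi^c(z/\tau),\qquad \mu(z)=\mu^\star+\epsilon\phi^s(z/\tau),$$
clipped to fixed compact intervals that contain $\mu^\star$ in their interiors. Their variances are continuous functions $\sigma^c(\lambda(z))$ and $\sigma^s(\mu(z))$ of the means. Put
$$\phi=\phi^s-\phi^c,\qquad \sigma^2=\sigma^c(\mu^\star)+\sigma^s(\mu^\star)>0,\qquad \alpha=\sigma^2/2 .$$
The controls are locally bounded and satisfy the drift condition of [1]: for some $\delta,R,B>0$,
$$\operatorname{sgn}(x)\phi(x)\ge\delta,\quad \operatorname{sgn}(x)\phi^c(x)\le B,\quad \operatorname{sgn}(x)\phi^s(x)\ge -B\qquad(|x|>R).\tag{D}$$
Let $Z$ have a stationary law $\pi$.

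Varma and Maguluri [1, Theorems 1–3] assume uniformly bounded third moments and sub-quadratic controls. They prove the following, which is also surveyed in the 2026 tutorial [2].

* **Hybrid regime, $\epsilon\tau\to l\in(0,\infty)$.** If the controls are $C^\infty$, then $\epsilon Z$ converges to a Gibbs law. Removing smoothness is left open.
* **Delay-driven regime, $\epsilon\tau\to0$.** If the controls have limits at $\pm\infty$, then $\epsilon Z$ converges to an asymmetric Laplace law.
* **Cost-driven regime, $\epsilon\tau\to\infty$.** If the controls are monotone, then $Z/\tau$ converges to a uniform, truncated exponential or degenerate law. For general controls they predict the uniform law on the minimizers of $\int_0^x\phi$.

The last two theorems also assume lower bounds on the probabilities of upward and downward jumps.

For a single-server queue with renewal clocks, Kobayashi, Miyazawa and Sakuma [3] obtain stationary limits on the diffusion scale with discontinuous coefficients. They assume a density condition, which they verify for piecewise constant speeds, and give no rate. Error bounds by Stein's method, some of them uniform across regimes, are known for particular queues [4–7]. For Gibbs targets they are known via exchangeable pairs [8]. To my knowledge, no earlier bound is uniform over all monotone drifts with general state-dependent jumps, and the threshold of Theorem 3 is new.

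## 2. Results

For any chain on $\mathbb Z$ with jumps $\xi_z$, write $b(z)=\mathbb E\xi_z$ and $s(z)=\mathbb E\xi_z^2$. Throughout, we replace the third-moment assumption by a weaker one:

> All $|\xi_z|$ are stochastically dominated by a fixed $X\ge1$ with $\mathbb EX^2<\infty$.

Set
$$\Lambda(t)=\mathbb E\big[X^2\min(1,tX)\big].$$
Then $\Lambda(t)\ge\min(1,t)$, and $\Lambda(t)\to0$ as $t\to0$. If $\mathbb EX^3<\infty$, then $\Lambda(t)=O(t)$. If $\sup_z\mathbb E|\xi_z|^p\le M$ with $p>2$ and $M\ge1$, we may take $\mathbb P(X>t)=\min(1,Mt^{-p})$. For $p=3$, the assumption of [1], this gives $\Lambda(t)=O(t\log(2/t))$.

Define the lattice Gibbs law $\rho$ and its width $w\ge1$ by
$$g=-b/\alpha,\qquad V(z)-V(z-1)=g(z),\qquad \rho\propto e^{-V},\qquad w=1/\max_z\rho(z).$$
We write $d_K$, $d_W$, $d_{TV}$ for the Kolmogorov, Wasserstein-1 and total variation distances. In each theorem a stationary law exists by Foster's criterion applied to $z^2$. The conclusions hold for every stationary law.

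For total variation bounds we fix an integer random variable $\xi_*$ with mean $0$, variance $\sigma^2$ and finite third moment, whose support generates $\mathbb Z$. Put
$$D(z)=\sum_j j^2\,\big|\mathbb P(\xi_z=j)-\mathbb P(\xi_*=j)\big|.$$
Arrivals are *regular* if $D(z)\le C(|\lambda(z)-\mu^\star|+|\mu(z)-\mu^\star|)$. Poisson, binomial and geometric arrivals are regular.

### Monotone controls

**Theorem 1.** Consider any chain on $\mathbb Z$ whose drift $b$ is nonincreasing and takes both signs. Suppose that, for some $0\le\gamma\le\sigma^2/2$ and $L>0$,
$$|s(z)-\sigma^2|\le\gamma+L|b(z)|\qquad\text{for all }z.\tag{V}$$
Then, with $C$ depending only on $\sigma$, $L$ and the law of $X$:

(a) $d_K(\pi,\rho)\le 2\gamma/\sigma^2+C\Lambda(1/w)$.

(b) If $\mathbb EX^3<\infty$, then $d_W(\pi,\rho)\le C(1+\gamma w)$.

(c) If $D\le\gamma+L|b|$, then $d_{TV}(\pi,\rho)\le C(\gamma+1/w)$. Here $C$ also depends on $\xi_*$.

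Suppose, as in [1], that $\phi^c$ is nonincreasing, $\phi^s$ is nondecreasing, and both vanish at $0$. Then $|\lambda-\mu^\star|+|\mu-\mu^\star|=|b|$. If the variance functions are Lipschitz, (V) holds with $\gamma=0$ for **all** $\epsilon$, $\tau$ and all such controls. In particular, if $\mathbb EX^3<\infty$, then $\rho$ predicts the mean queue length to within a constant that is independent of the policy.

For the two-price policy, $w\asymp\tau+1/\epsilon$, so one bound covers all three regimes. For $\phi(x)=\operatorname{sgn}(x)|x|^\beta$, $\beta>0$, put $n=(\tau^\beta/\epsilon)^{1/(1+\beta)}$. Whenever $n\to\infty$, the limit of $Z/n$ has density proportional to $\exp(-|x|^{1+\beta}/(\alpha(1+\beta)))$. For this control, [1] gives no limit when $\epsilon\tau\to0$ and at most $Z/\tau\to0$ when $\epsilon\tau\to\infty$.

The cost-driven theorem of [1], which allows an offset $-d/\tau$ in $\lambda$, also follows. Continuity of the variance functions gives (V) for any fixed $\gamma>0$, some $L$, and all large $\tau$. Moreover $\tau g(\lceil\tau x\rceil)$ equals $d/\alpha$ inside the interval $\{\phi=0\}$ and tends to $\pm\infty$ outside its closure. If that interval is nondegenerate, (a) gives the limit density proportional to $e^{-dx/\alpha}$ on it. Otherwise $w$ and the point where $b$ changes sign are $o(\tau)$, and (11) below gives $Z/\tau\to0$.

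### General controls

**Theorem 2.** Let $\epsilon\to0$ with $\epsilon\tau$ bounded.

(a) Suppose that either $\epsilon\tau\to l>0$ and $\phi$ is locally Riemann integrable, or $\epsilon\tau\to0$ and $\phi$ has finite limits at $\pm\infty$. Set $\chi(x)=\phi(x/l)$ in the first case and $\chi(x)=\phi(\operatorname{sgn}(x)\infty)$ in the second. Then $\epsilon Z$ converges in law to the density proportional to $\exp(-\alpha^{-1}\int_0^x\chi)$.

(b) If $\phi^c,\phi^s$ have bounded variation and the variance functions are Lipschitz, then $d_K(\pi,\rho)=O(\Lambda(\epsilon))$.

(c) If the arrivals are regular and $\phi^c,\phi^s$ are merely bounded, then $d_{TV}(\pi,\rho)=O(\epsilon)$.

Part (a) contains the hybrid and delay-driven theorems of [1] and removes the smoothness condition.

For the cost-driven regime put
$$\theta=\frac{\epsilon\tau}{\alpha},\qquad U(x)=\int_0^x\phi,\qquad H=\max_{y_-\le y_0\le y_+}\big[U(y_0)-\max\{U(y_-),U(y_+)\}\big].$$
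The number $H$ is the critical depth familiar from simulated annealing [9]. It vanishes exactly when $U$ has a single well. Let $\Gamma_\theta$ have density proportional to $e^{-\theta U}$. If $\arg\min U$ has positive measure, then $\Gamma_\theta$ converges as $\theta\to\infty$ to the uniform law predicted in [1].

**Theorem 3.** Let $\epsilon\to0$ and $\theta\to\infty$. Let $\phi^c,\phi^s$ have locally bounded variation, and let the variance functions be Lipschitz.

(a) *One well.* If $H=0$ and $\phi$ is left- or right-continuous at each point, then $Z/\tau$ converges to the uniform law on the interval $\arg\min U$, which may be a point.

(b) *Below the threshold.* Let $H>0$ and $p>2$. If the arrivals have uniformly bounded $p$-th moments and
$$\limsup\frac{\theta H}{\log(1/\epsilon)}<p-2,$$
then $d_K(Z/\tau,\Gamma_\theta)\to0$.

(c) *Above the threshold.* Let $H>0$, $p>2$ and
$$\liminf\frac{\theta H}{\log(1/\epsilon)}>p-2.$$
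Start from binomial arrivals with a fixed number $A\ge2$ of trials. There are a point $y_0$ and two modifications of the arrival laws for which, respectively,
$$\mathbb P(Z>y_0\tau)\to1\qquad\text{and}\qquad\mathbb P(Z<y_0\tau)\to1.$$
Both modifications preserve every mean and variance and have uniformly bounded $p$-th moments.

(d) *Light tails.* Suppose $\mathbb Ee^{cX}<\infty$ for some $c>0$. If $\epsilon^2\tau\to0$, then $d_K(Z/\tau,\Gamma_\theta)\to0$.

For arbitrary $\tau$, let $I=\{z:|z|\le\lceil(R+1)\tau\rceil\}$. For $z\in I$ let $\psi(z)$ be the zero of $t\mapsto(\mathbb Ee^{t\xi_z}-1)/t$, extended continuously to $t=0$. If the variation of $\psi$ on $I$ tends to $0$, then $d_K(\pi,\rho^\psi)\to0$, where $\rho^\psi$ is the law on $I$ with $\rho^\psi(z)=e^{-\psi(z)}\rho^\psi(z-1)$.

Taking $p=3$ shows that, under the moment assumption of [1], the prediction is true below the threshold and false in general above it. We do not treat equality at the threshold.

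The condition $\epsilon^2\tau\to0$ in (d) is also sharp. For Poisson arrivals $\psi=\log(\mu/\lambda)$ has variation $O(\epsilon)$, so the second assertion of (d) applies for every $\tau$. Take $\phi^s=0$, and let $\phi$ equal $1$ on $(1,2]\cup(5,\infty)$, equal $-1$ on $(-\infty,-1)\cup(2,3]$, and vanish elsewhere. Then $\arg\min U=[-1,1]\cup[3,5]$, while
$$\sum_{\tau<z\le3\tau}\psi(z)=-\tau\log\big(1-(\epsilon/\mu^\star)^2\big)+O(\epsilon).$$
If $\epsilon^2\tau\to m\in(0,\infty]$, the two wells have limiting weights in the ratio $1:e^{-m/(\mu^\star)^2}$, rather than $1:1$.

Finally, the orders in Theorem 1(a) and (b) cannot be improved by any approximation that uses only means and variances.

**Proposition 4.** For arbitrarily large $w$ there are pairs of monotone matching queues, with identical means and variances and with $\gamma=0$, $L=1$, $\sigma^2=1/2$, whose stationary laws satisfy:

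(i) $d_K(\pi,\pi')\ge c/w$ and $d_W(\pi,\pi')\ge c$, with uniformly bounded arrivals;

(ii) $d_K(\pi,\pi')\ge c(\log w)/w$, with uniformly bounded third moments.

Below, $C$ and $c$ denote positive constants. In the proofs of Theorems 2 and 3 they may depend on the fixed data, but not on $\epsilon$ or $\tau$.

## 3. Tools

### 3.1 A level-crossing identity

Define
$$K_z(k)=\begin{cases}\mathbb E(\xi_z-k)^+,&k\ge0,\\ \mathbb E(k-\xi_z)^+,&k<0,\end{cases}\qquad a(z)=\sum_kK_z(k)=\frac{s(z)+b(z)}2 .$$
This is a lattice form of the zero-bias kernel [10]. It satisfies $K_z(k)\le\kappa(k):=\mathbb E(X-|k|)^+$, and
$$\sum_k\kappa(k)\le2\mathbb EX^2,\qquad\sum_k\kappa(k)\min(1,t|k|)\le2\Lambda(t).\tag1$$
Write $\Delta f(x)=f(x+1)-f(x)$. If $f(x)=F(x)-F(x-1)$, telescoping twice gives
$$\mathbb EF(z+\xi_z)-F(z)=b(z)f(z)+\sum_kK_z(k)\Delta f(z+k),\tag2$$
whenever the sum converges absolutely.

For Lipschitz $F$, stationarity gives $\mathbb E[F(Z+\xi_Z)-F(Z)]=0$, by truncating $F$ and using dominated convergence. Taking $F(z)=z$ gives $\mathbb Eb(Z)=0$. Now take $F(z)=(z-x)^+$, a test function used in [1] to bound atoms. We obtain
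$$u(x):=\sum_z\pi(z)K_z(x-z)=\sum_{z\le x}b(z)\pi(z)=-\sum_{z>x}b(z)\pi(z).\tag3$$
Hence
$$u\ge0,\qquad u(x)-u(x-1)=b(x)\pi(x),\qquad\sum_xu(x)=\mathbb Ea(Z)\le\mathbb EX^2.\tag4$$

By (3), $u(x)\ge\pi(x)\mathbb E\xi_x^+$. By (4), it follows that $u(x-1)\ge\pi(x)\mathbb E\xi_x^-$. Under (V) we also have $\mathbb E|\xi_x|\ge c$. Indeed, either $|b(x)|\ge\sigma^2/(4L)$, or
$$\sigma^2/4\le s(x)\le t\,\mathbb E|\xi_x|+\mathbb E[X^2;X>t]\quad\text{for all }t>0.$$
Therefore, under (V),
$$\pi(x)\le C\bar u(x),\qquad\text{where }\bar u(x)=u(x)+u(x-1).\tag5$$

For an interval $J$ of integers, (3) gives
$$u(J)-\mathbb E[a(Z);Z\in J]=\mathbb E\sum_kK_Z(k)\big(1_J(Z+k)-1_J(Z)\big).$$
The two indicators differ at no more than $2|k|$ points. So (1) yields
$$|u(J)-\alpha\pi(J)|\le4\Lambda(\sup\pi)+\sup_J|a-\alpha|.\tag6$$

### 3.2 Stein's equation

We use the density form of Stein's method, as in [8]. For a test function $h$ let $\tilde h=h-\rho(h)$, and set
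$$f(x)=\sum_{y<x}\frac{\rho(y)\tilde h(y)}{\rho(x-1)}=-\sum_{y\ge x}\frac{\rho(y)\tilde h(y)}{\rho(x-1)},\qquad q=\Delta f,\qquad G=e^g-1.\tag7$$
Then $q-Gf=\tilde h$.

Suppose that $f$ is bounded, or that $f$ grows at most linearly and $\mathbb E|Z|+\mathbb EX^3<\infty$. Summation by parts in (4) then involves only absolutely convergent sums, and gives $\sum uq=\alpha\mathbb E[(gf)(Z)]$. Thus
$$\mathbb E\tilde h(Z)=\sum_x\Big(\pi(x)-\frac{u(x)}\alpha\Big)q(x)-\mathbb E\big[((G-g)f)(Z)\big].\tag8$$
Since $|g|\le\mathbb EX/\alpha$, we have $|G-g|\le C|bG|$. Inserting (3) gives
$$|\mathbb E\tilde h(Z)|\le\mathbb E\big|((1-a/\alpha)q)(Z)\big|+\frac1\alpha\sum_k\kappa(k)\,\mathbb E|q(Z+k)-q(Z)|+C\,\mathbb E|(bGf)(Z)|.\tag9$$

### 3.3 Two lemmas

**Lemma 5.** $\|\pi-u/\alpha\|_1\le C\,\mathbb ED(Z)$, with $C$ depending only on $\xi_*$.

*Proof.* Let $K_*$ be the kernel of $\xi_*$. The third moment gives $\sum(1+|k|)K_*(k)<\infty$. By (2),
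$$\mathbb Ee^{it\xi_*}-1=(2\cos t-2)\widehat K_*(t).$$
The left side is nonzero for $0<t<2\pi$, and $\widehat K_*(0)=\alpha$.

Wiener's lemma states that the reciprocal of a nowhere vanishing, absolutely convergent Fourier series is absolutely convergent. So $K_*$ has a convolution inverse $\nu\in\ell^1$ with $\sum\nu=1/\alpha$. Since $(1/\widehat K_*)'=-\widehat K_*'/\widehat K_*^2$, we also have $\sum|k\nu(k)|<\infty$.

The kernel is linear in the jump law, and the kernel of a point mass at $j$ has mass at most $j^2$. Hence $\|u-K_**\pi\|_1\le\mathbb ED(Z)$, and $\|\nu*u-\pi\|_1\le C\,\mathbb ED(Z)$. Finally,
$$\|\nu*u-u/\alpha\|_1\le C\|\Delta u\|_1=C\,\mathbb E|b(Z)|,$$
and $|b|\le D$. ∎

**Lemma 6.** For the matching queue with $\epsilon$ small, (V) holds with $\gamma=\sigma^2/2$ and a fixed $L$, and $\operatorname{sgn}(z)b(z)\le-\delta\epsilon$ for $|z|>R\tau$. For integers $n>R\tau$,
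$$\mathbb P(|Z|>n)\le\frac{C}{\epsilon(n-R\tau)},\qquad\sup(u+\pi)\le\frac C{n-R\tau}+C\max_{|z|\le n}|b(z)|.\tag{10}$$

*Proof.* For $z>R\tau$, (D) gives $\lambda\le\mu^\star+B\epsilon$ and $\mu\ge\mu^\star-B\epsilon$. Without clipping, $b\le-\delta\epsilon$. With clipping, $b\le-c+B\epsilon\le-\delta\epsilon$. The left side is symmetric.

These inequalities and local boundedness give $|\lambda-\mu^\star|+|\mu-\mu^\star|\le|b|+C\epsilon$ everywhere. Continuity of the variance functions then gives (V).

By (4), $u$ decreases as one moves away from $[-R\tau,R\tau]$. Since $\sum u\le C$, we get $u(\pm n)\le C/(n-R\tau)$. By (3), $u(n)+u(-n)\ge\delta\epsilon\,\mathbb P(|Z|>n)$, which is the first bound. The second follows from (4) and (5). ∎

## 4. Proof of Theorem 1

Translate so that $b\ge0$ on $z\le0$ and $b\le0$ on $z\ge1$, and set $V(0)=0$. Then $V\ge0$ is convex and $w=\sum e^{-V}$. By (4), $u$ is unimodal, with maximum $u(0)=\mathbb E|b(Z)|/2$.

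**Step 1: a priori bounds.** Let $N(x)=1+|x|/w$. We claim that
$$\sup_xN(x)\big(\pi(x)+\bar u(x)\big)\le\frac Cw,\qquad\mathbb E[(N|b|)(Z)]\le\frac Cw,\qquad\mathbb EN(Z)\le C.\tag{11}$$

By (4) and (5), $u(0)-u(x)\le C_1u(0)V(x)$. So $u\ge u(0)/2$ on the interval $\{V\le1/(2C_1)\}$. Let $m$ be the number of points in this interval. Then $V(\pm m)>1/(2C_1)$, and convexity gives $w\le Cm$. Since $mu(0)/2\le\sum u\le C$, we obtain $u(0)\le C/w$.

Unimodality gives $|x|u(x)\le C$. Summing (3) over $x$ gives $\mathbb E|Zb(Z)|=\sum u\le C$. Together with (5), these prove the first two bounds.

Put $n=\lceil3w\rceil$. Since $(n+1)e^{-V(\pm n)}\le w$, we have $V(\pm n)\ge1$. Thus $|g(z)|\ge1/n$ for $|z|\ge n$. Hence $\mathbb E|Z|\le n+n\,\mathbb E|Zg(Z)|\le Cw$, which completes (11).

Let $Y\sim\rho$. Convexity also shows that moving a distance $n$ away from $0$ decreases $\rho$ by a factor of at least $e$. Therefore
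$$\mathbb E[N(Y)\mid Y\ge x]\le CN(x)\quad(x\ge0),\qquad\mathbb E[N(Y)\mid Y\le x]\le CN(x)\quad(x\le0).\tag{12}$$

**Step 2: bounds on the Stein solution.** Since $g$ is nondecreasing, comparison with a geometric series gives
$$G(x)\sum_{y\ge x}\frac{\rho(y)}{\rho(x-1)}\le1\quad(x\ge1),\qquad|G(x)|\sum_{y<x}\frac{\rho(y)}{\rho(x-1)}\le1\quad(x\le0).\tag{13}$$
If $h$ is an indicator, then $|Gf|\le1$ and $|q|\le2$. Also $f$ is bounded, because $|G|$ is bounded below outside a finite set. Part (c) now follows from (8), Lemma 5 and (11).

For (a) and (b) it suffices to treat the following two cases, since a 1-Lipschitz function is a difference of two nonincreasing 1-Lipschitz functions.

* *Case K:* $h=1_{(-\infty,t]}$. Put $\omega=1$.
* *Case W:* $\mathbb EX^3<\infty$, and $h$ is nonincreasing and $1/w$-Lipschitz. Put $\omega=N$.

In both cases (12) and (13) give $|Gf|+|q|\le C\omega$. As $h$ is nonincreasing, $f\ge0$. This gives the one-sided estimate
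$$\Delta q(x)=\Delta h(x)+\Delta G(x)f(x+1)+G(x)q(x)\ \ge\ \Delta h(x)-C|g(x)|\omega(x).\tag{14}$$
The term containing $\Delta G$ has a favorable sign, which is why no smoothness is needed.

**Step 3: the drift near $Z$.** For integers $k\ge1$ put
$$m_k(z)=\min\Big(1,\ k\max_{|y-z|\le k}|g(y)|\Big).$$
Let $g_k$ be $kg$ clipped to $[-1,1]$. By monotonicity,
$$m_k(z)\le k|g(z)|+g_k(z+k)-g_k(z-k).$$
The last difference sums over $z$ to at most $4k$. So (11) gives $\mathbb E[(\omega m_k)(Z)]\le Ck/w$.

By (3), $\bar u(z)\le\sum_j\bar\kappa(j)\pi(z-j)$, where $\bar\kappa(j)=\kappa(j)+\kappa(j-1)$. Moreover $m_k(z+j)\le m_{k+|j|}(z)\le1$ and $N(z+j)\le N(z)+|j|/w$. Hence
$$\mathbb E[(\omega m_k)(Z+j)]\le C(k+|j|)/w,$$
and in Case K this expectation is also at most $1$. Summing over $j$ gives, in both cases,
$$\sum_z\bar u(z)\omega(z)m_k(z)\le C\big(k/w+\Lambda(1/w)\big).\tag{15}$$

**Step 4: increments of $q$.** Let $1\le|k|\le w$ and put $r(z)=\operatorname{sgn}(k)\,(q(z+k)-q(z))$. Sum (14) between $z$ and $z+k$, and use also $|r|\le C\omega$. This gives
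$$r^-(z)\le|h(z+k)-h(z)|+C\omega(z)m_{|k|}(z).$$
By (4), (11) and (15), $\sum\bar u\,r^-\le C(|k|/w+\Lambda(1/w))$.

On the other hand, shifting the summation index and using (4) gives
$$\Big|\sum_z\bar u(z)r(z)\Big|=\Big|\sum_zq(z)\big(\bar u(z-k)-\bar u(z)\big)\Big|\le C|k|\,\mathbb E[(\omega|b|)(Z)]\le C|k|/w.$$
Since $|r|=r+2r^-$ and $\pi\le C\bar u$, we conclude that
$$\mathbb E|q(Z+k)-q(Z)|\le C\big(|k|/w+\Lambda(1/w)\big).$$
For $|k|>w$, this expectation is at most $4$ in Case K and at most $C|k|/w$ in Case W.

**Step 5: conclusion.** By Step 4 and (1), the middle term of (9) is at most $C\Lambda(1/w)$ in Case K and at most $C/w$ in Case W. The last term is at most $C/w$ by (11).

For the first term, (V) gives $|1-a/\alpha|\le(\gamma+(L+1)|b|)/\sigma^2$. So it is at most $2\gamma/\sigma^2+C/w$ in Case K and at most $C(\gamma+1/w)$ in Case W. This proves (a), and (b) after multiplying by $w$. ∎

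## 5. Proof of Theorem 2

**(a)** In the second case, (D) and the finite limits imply that $\phi^c$ and $\phi^s$ are bounded. So in both cases, on bounded sets of $x=\epsilon z$, there is eventually no clipping and $a\to\alpha$ uniformly. The functions $\chi_\epsilon(x)=-b(\lceil x/\epsilon\rceil)/\epsilon$ are locally uniformly bounded and converge almost everywhere to $\chi$.

By (10), the laws of $\epsilon Z$ are tight, and the functions
$$p_\epsilon(x)=\pi(\lceil x/\epsilon\rceil)/\epsilon,\qquad u_\epsilon(x)=u(\lceil x/\epsilon\rceil)/\epsilon$$
are uniformly bounded. Along a subsequence, $p_\epsilon$ converges weak-$*$ in $L^\infty$ to a probability density $p$, and $u_\epsilon(0)\to u_0$. By (4),
$$u_\epsilon(x)=u_\epsilon(0)-\int_0^x\chi_\epsilon p_\epsilon+O(\epsilon)\ \longrightarrow\ u_0-\int_0^x\chi p.$$
By (6), the limit equals $\alpha p(x)$ almost everywhere. This linear integral equation forces $p\propto\exp(-\alpha^{-1}\int_0^x\chi)$. All subsequential limits therefore agree.

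**(b) and (c)** Now $|g|\le C\epsilon$ everywhere, and $\operatorname{sgn}(z)g(z)\ge c\epsilon$ except at $O(1/\epsilon)$ points. Thus moving $j$ steps away from $0$ multiplies $\rho$ by at most $Ce^{-c\epsilon j}$. For an indicator $h$, (7) gives $|f|\le C/\epsilon$ and $|q|\le C$. Part (c) follows from (8) and Lemma 5.

For (b), take $h=1_{(-\infty,t]}$. We have $\sum|\Delta G|\le C\epsilon$, and $\sup\pi\le C\epsilon$ by (10). The identity in (14) gives
$$\mathbb E|q(Z+k)-q(Z)|\le|k|\sup\pi\,\Big(1+\|f\|_\infty\sum|\Delta G|\Big)+C\epsilon|k|\le C\epsilon|k|.$$
This expectation is also at most $C$. Since $|a-\alpha|\le C\epsilon$, (9) and (1) finish the proof. ∎

## 6. Proof of Theorem 3

Let $n=\lceil(R+1)\tau\rceil$, so that $I=\mathbb Z\cap[-n,n]$. On $I$ there is no clipping, $|b|+|a-\alpha|\le C\epsilon$, and $g$ has variation $O(\epsilon)$. By (10) and (6),
$$\sup\pi\le C\epsilon,\qquad\pi(I)\to1,\qquad\sup_{J\subset I\text{ interval}}|u(J)-\alpha\pi(J)|\to0.\tag{16}$$

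### 6.1 One well

Let $\arg\min U=[t_-,t_+]$. The hypotheses give $\phi\ge0$ on $(t_-,\infty)$ and $\phi\le0$ on $(-\infty,t_+)$. So $u$ is nonincreasing to the right of $t_-\tau$, and there $u(x)\le C/(x-t_-\tau)$.

Fix $t>t_+$. Since $U(t)>U(t_+)$, there is a nondegenerate closed interval $J\subset(t_+,t)$ on which $\phi\ge c$. Then (3) gives $\epsilon\,\pi(\tau J)\le C/\tau$, so $\pi(\tau J)\to0$. For the middle third $J'$ of $J$,
$$u(\tau J')\le C\pi(\tau J)+\sum_{|k|\ge\tau|J|/3}\kappa(k)\to0.$$
By monotonicity, $\tau u(\lfloor t\tau\rfloor)\to0$. Now (5) and (16) give $\mathbb P(Z>t\tau)\to0$. The left side is symmetric. This settles the case $t_-=t_+$.

If $t_-<t_+$, then $u$ is constant on $(t_-\tau,t_+\tau)$ and attains its maximum there. Hence $\sup\pi\le C/\tau$, and (16) shows that the limit is uniform. This proves (a).

### 6.2 A weighted estimate

Additive errors are amplified by $e^{\theta H}$ across a barrier. The next lemma avoids this loss for short jumps by controlling them in relative error.

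Let $\psi:\mathbb Z\to\mathbb R$ vanish outside $(-n,n]$ and satisfy $|\psi|\le C_0\epsilon$. Put $T=\sum|\Delta\psi|$. Fix $x_0\in I$, and define $Q$ by $Q(x_0)=0$ and $Q(z)-Q(z-1)=\psi(z)$. Let $Q^*(x)$ be the maximum of $Q$ between $x_0$ and $x$, inclusive. Let $\rho^\psi\propto e^{-Q}$ on $I$. For a cutoff $\ell\in(0,\infty]$ put
$$r(z)=b(z)+(e^{\psi(z)}-1)\sum_{|k|\le\ell}K_z(k)e^{k\psi(z)},$$
$$\eta=T\sum_{|k|\le\ell}|k|\kappa(k)e^{3C_0\epsilon|k|}+\sum_{-n<z\le n}|r(z)|,\qquad\zeta=\epsilon\sum_{|k|>\ell}\kappa(k).$$

**Lemma 7.** If $\eta\to0$ and $\zeta\sum_Ie^{Q^*-Q}\to0$, then $d_K(\pi,\rho^\psi)\to0$.

*Proof.* If $\zeta=0$, replace it by a positive number so small that the hypothesis still holds. Set
$$M(z)=u(x_0)+\zeta e^{Q^*(z)},\qquad S=\sup_z\frac{e^{Q(z)}u(z)}{M(z)}.$$
On each side of $I$, the functions $Q$ and $M$ are constant and $u$ decreases away from $I$. So $S$ is attained in $I$. Both $Q$ and $\log M$ are $C_0\epsilon$-Lipschitz. Hence (5) gives
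$$\pi(z)e^{Q(z-1)}\le CSM(z).\tag{17}$$

Fix $x\in I$. Let $J=\{y:\min(x,x_0)<y\le\max(x,x_0)\}$ and $v=(e^\psi-1)1_J$. By (4) and telescoping,
$$\pm\big(e^{Q(x)}u(x)-u(x_0)\big)=\sum_{y\in J}e^{Q(y-1)}\big(v(y)u(y)+b(y)\pi(y)\big).$$
Insert (3) and the definition of $r$. The right side becomes
$$\sum_z\pi(z)e^{Q(z-1)}\Big(1_J(z)r(z)+\sum_{|k|\le\ell}K_z(k)E(z,k)\Big)+\sum_z\pi(z)\sum_{|k|>\ell}K_z(k)e^{Q(z+k-1)}v(z+k),$$
where
$$E(z,k)=e^{Q(z+k-1)-Q(z-1)}v(z+k)-e^{k\psi(z)}v(z).$$
The sum over $|k|>\ell$ contributes at most $C\zeta e^{Q^*(x)}$ in absolute value.

Let $o_k(z)$ be the sum of the variations of $\psi$ and $v$ on $[z-|k|,z+|k|]$. Since $\sup|\psi|\le T$, we have $\sum_zo_k(z)\le C|k|T$. The two exponents in $E(z,k)$ differ by at most $|k|o_k(z)$, and $|v|\le C\epsilon$. Therefore
$$|E(z,k)|\le Ce^{2C_0\epsilon|k|}o_k(z).$$
Also, $E(z,k)=0$ unless $z$ is within distance $|k|$ of $J$. In that case $M(z)\le e^{C_0\epsilon|k|}M(x)$, because $M\le M(x)$ on $J$. Using (17), we obtain
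$$\big|e^{Q(x)}u(x)-u(x_0)\big|\le C\eta SM(x)+C\zeta e^{Q^*(x)}.\tag{18}$$

It follows that $S\le C+C\eta S$, so eventually $S\le C$. Put $m=u(x_0)\sum_Ie^{-Q}$. Multiplying (18) by $e^{-Q(x)}$ and summing gives
$$\sum_I|u-m\rho^\psi|\le C\eta m+o(1).$$
As $\sum u\le C$, the number $m$ is bounded, so the right side tends to $0$. By (16), $\alpha\pi(J')=m\rho^\psi(J')+o(1)$ uniformly over intervals $J'\subset I$. Taking $J'=I$ gives $m\to\alpha$, and the lemma follows. ∎

### 6.3 Proof of (b) and (d)

First take $\psi=g$ on $(-n,n]$, and choose $x_0/\tau$ within $1/\tau$ of a minimizer of $U$. Riemann sums of a function of bounded variation give, uniformly on $I$,
$$Q(z)=\theta\big(U(z/\tau)-\min U\big)+O(\epsilon),\qquad\text{so}\qquad Q^*-Q\le\theta H+C.$$
Since $\int e^{-\theta(U-\min U)}\ge c/\theta$, each interval of length $1/\tau$ has $\Gamma_\theta$-mass $O(\epsilon)$. For the same reason, (D) gives $\Gamma_\theta(|x|>R+1)\to0$. On each lattice cell in the window, $e^{-\theta U}$ varies by a factor $1+O(\epsilon)$. Hence $\rho^\psi$, rescaled by $\tau$, is within $o(1)$ of $\Gamma_\theta$ in $d_K$. It remains to check the hypotheses of Lemma 7.

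For (b), take $\ell=1/\epsilon$ and $\mathbb P(X>t)=\min(1,Mt^{-p})$. By (1), for $z\in I$,
$$\sum_{|k|\le\ell}K_z(k)e^{kg(z)}=\alpha+O(\Lambda(\epsilon)).$$
Thus $|r|\le C\epsilon\Lambda(\epsilon)$ and $\eta\le C\theta\Lambda(\epsilon)$. This tends to $0$, since $\theta=O(\log(1/\epsilon))$ and $\Lambda(\epsilon)$ is bounded by a positive power of $\epsilon$. Moreover $\zeta\le C\epsilon^{p-1}$, so
$$\zeta\sum_Ie^{Q^*-Q}\le C\theta\,\epsilon^{p-2}e^{\theta H}\to0.$$
This proves (b).

For the first assertion of (d), take $\ell=\infty$. Then $\zeta=0$, $r=O(\epsilon^2)$ and $\eta=O(\epsilon+\epsilon^2\tau)\to0$.

For the second assertion, note that $(\mathbb Ee^{t\xi_z}-1)/t=b+st/2+O(t^2)$ is increasing in $t$. So its zero $\psi(z)$ exists and equals $g(z)+O(\epsilon^2)$. (Local Cramér roots are used in [11] for the tails of a fixed chain.) Applying (2) to $F(x)=e^{t(x-z)}$ gives
$$\mathbb Ee^{t\xi_z}-1=(1-e^{-t})\Big(b(z)+(e^t-1)\sum_kK_z(k)e^{kt}\Big).$$
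Hence $r=0$ on $(-n,n]$ for this $\psi$ and $\ell=\infty$. After extending $\psi$ by zero, $\eta\le CT\to0$, and Lemma 7 applies.

### 6.4 Proof of (c)

The mechanism is that a rare long jump crosses a barrier more often than many short jumps do, as for Lévy-driven diffusions [12].

By (D), there are $y_-<y_0<y_+$ in $[-R,R]$ with $U(y_0)-U(y_\pm)\ge H$. We construct a modification with $\mathbb P(Z>y_0\tau)\to1$. The other is obtained by reflection, modifying the servers.

Let $L_0,L_1,L_2$ be the Lagrange polynomials for the nodes $0,1,2$. For $-n\le z\le y_0\tau$, add to the law of $a^c(z)$ the signed measure
$$\tau^{-p}\Big(\delta_{2n}-\sum_{i=0}^2L_i(2n)\delta_i\Big).$$
It annihilates polynomials of degree at most two, so it preserves the mass, mean and variance. It changes the masses at $0,1,2$ by $O(\tau^{2-p})$, so they remain positive. It adds $O(1)$ to the $p$-th moment. In particular (16) still holds.

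Fix $\nu>0$ so small that eventually $\epsilon^{2-p}\le e^{\theta(H-2\nu)}$. Since $\phi$ is Riemann integrable, there is a smooth $\tilde\phi$ with
$$\inf_{[y_0,y_+]}(\tilde\phi-\phi)>0,\qquad\int_{y_0}^{y_+}\tilde\phi\le-H+\nu.$$
Define
$$\Psi(x)=\int_x^{y_+}\exp\Big(\theta\int_{y_0}^t\tilde\phi\Big)dt,\qquad F(z)=\min\Big(1,\frac{\Psi(z/\tau)^+}{\Psi(y_0)}\Big).$$
Note that $\Psi(y_0)\ge c/\theta$. We bound the drift $\mathcal LF(z)=\mathbb EF(z+\xi_z)-F(z)$ in four regions.

* If $z\le y_0\tau$, then $F(z)=1$, so $\mathcal LF(z)\le0$. If also $z\ge-n$, the long jump lands where $F=0$, so $\mathcal LF(z)\le-\tau^{-p}$.
* If $y_0\tau<z<y_+\tau-A$, then $|\xi_z|\le A$. Since $\Psi'<0$, Taylor's formula gives
$$\mathcal LF(z)\le\frac{\Psi'(z/\tau)}{\tau\Psi(y_0)}\Big(\epsilon(\tilde\phi-\phi)(z/\tau)+O(\epsilon^2)\Big)\le0.$$
* If $|z-y_+\tau|\le A$, then $\mathcal LF(z)\le\Psi(y_+-2A/\tau)/\Psi(y_0)\le C\epsilon e^{-\theta(H-\nu)}$.
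* If $z>y_+\tau+A$, then $\mathcal LF(z)=0$.

The third region has probability $O(\epsilon)$ by (16). Thus $\mathbb E\mathcal LF(Z)=0$ implies
$$\mathbb P(-n\le Z\le y_0\tau)\le C\tau^p\epsilon^2e^{-\theta(H-\nu)}\le C\theta^pe^{-\nu\theta}\to0.$$
Since $\pi(I)\to1$, the proof is complete. ∎

## 7. Proof of Proposition 4

Let $\tau$ be an integer and $a^s\equiv1$. Let $\xi_z=a^c(z)-1$ have variance $1/2$ and mean
$$b(z)=-\tfrac14\operatorname{sgn}(z)1_{\{|z|>\tau\}}.$$
Then $\alpha=1/4$, $w\asymp\tau$, and (V) holds with $\gamma=0$ and $L=1$. Let $\pi'$ be the stationary law when all $\xi_z$ lie in $\{-1,0,1\}$.

For the second chain, and for $-\tau\le z\le-2$, add to the law of $\xi_z$ the measure
$$c_z\Big(\delta_{n_z}-\sum_{i=-1}^1L_i(n_z)\delta_i\Big),$$
where the $L_i$ are now the Lagrange polynomials for $-1,0,1$. With a small constant $c_0>0$, take $(n_z,c_z)=(2,c_0)$ for (i), and $(n_z,c_z)=(2|z|,c_0|z|^{-3})$ for (ii). These are probability laws with unchanged means and variances and with the required moment bounds.

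For every $z$ we have $K_z(k)=0$ for $k<0$. For $k\ge1$, we have $K_z(k)=c_z(n_z-k)^+$ at modified states and $K_z(k)=0$ at the others. Also $z+n_z\le\tau$ at modified states.

By (4), $u$ equals a constant $u_0$ on $[-\tau-1,\tau]$. Summing (3) gives, for $|x|\le\tau$,
$$\alpha\,\pi([-\tau,x])=(x+\tau+1)u_0+E(x),\qquad E(x)=\sum_{z\le x}\pi(z)\sum_{k>x-z}K_z(k).$$
Here $E(\tau)=0$. For $|x|>\tau$ we have $u(x)=a(x)\pi(x)$, which together with (4) determines $\pi(x)/u_0$ in the same way for both chains. So normalization gives the same $u_0\asymp1/\tau$ for both. Their distribution functions therefore differ by $E(x)/\alpha$ on $[-\tau,\tau]$.

For small $c_0$ and $|x|\le\tau$, we have $K_x(0)\in[\alpha/2,\alpha]$ and $\sum_{z<x}K_z(x-z)\le Cc_0$. Thus (3) gives first $\pi(x)\le2u_0/\alpha$, and then $\pi(x)\ge u_0/(2\alpha)$.

In case (i), $E(x)=c_0\pi(x)\ge c/\tau$ for $-\tau\le x\le-2$, which gives both lower bounds. In case (ii),
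$$E(0)\ge\frac c\tau\sum_{j=2}^\tau\frac1j\ge\frac{c\log\tau}\tau.\qquad∎$$
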